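\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\uw}{\underline{\omega}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A $p$-adic expansion for sums of Ap\'ery numbers]{A $p$-adic expansion for sums of Ap\'ery numbers\\ and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2$ be the Ap\'ery numbers. In this paper, we determine $\sum_{k=0}^{p-1}A_k$ modulo $p^4$ for every prime $p>3$. For instance, if $p=x^2+2y^2$, then
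$$
\sum_{k=0}^{p-1}A_k\equiv 4x^2-2p-\frac{p^2}{4x^2}-\frac{p^3}{8x^4}+8p^2\,\frac{h_{p-3}}{h_{p-1}}\pmod{p^4},
$$
where the $h_k$ are Hurwitz-type numbers attached to $\Z[\sqrt{-2}]$. This follows from an exact $p$-adic expansion of $\sum_{k=0}^{np-1}A_k$, valid for all $n\ge1$.
\end{abstract}
\maketitle

\section{Introduction}

The Ap\'ery numbers $A_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2$ satisfy
\begin{equation}\label{rec}
(n+1)^3A_{n+1}-(2n+1)(17n^2+17n+5)A_n+n^3A_{n-1}=0 .
\end{equation}
If we put $A_{-1-n}=A_n$, then \eqref{rec} holds for all $n\in\Z$. For an odd prime $p$, let $\Gamma_p$ be Morita's gamma function and set
$$
\lambda_p:=-\Big(\frac{-1}p\Big)\Gamma_p\Big(\frac18\Big)^2\Gamma_p\Big(\frac38\Big)^2,\qquad
\eps:=\begin{cases}0&\text{if }p\equiv1,3\pmod 8,\\ 1&\text{if }p\equiv5,7\pmod 8.\end{cases}
$$
If $\eps=0$, then $p=x^2+2y^2$ with $x,y\in\Z$, and $\lambda_p$ is the $p$-adic unit among $(x\pm y\sqrt{-2})^2$ (see Lemma \ref{frob}).

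In 2019, Wang and Sun \cite{WS} settled a conjecture of Z.-W. Sun \cite{Sun12} by showing that $\sum_{k=0}^{p-1}A_k$ is congruent modulo $p^2$ to $\lambda_p$ if $\eps=0$, and to $0$ if $\eps=1$. Beukers \cite{Beu24} later used modular forms to prove
\begin{equation}\label{beukers}
\sum_{k=0}^{p-1}A_k\equiv\lambda_p\pmod{p^3}\qquad(p>3,\ \eps=0).
\end{equation}
His method has been applied to related sums, again modulo $p^3$, by Z.-H. Sun and Ye \cite{SY} and by Calderon \cite{Cal}. Z.-H. Sun has also conjectured values modulo $p^3$ when $\eps=1$; see \cite[Section 3]{ZHS} and the references there.

To go beyond the modulus $p^3$ we need an elliptic analogue of the Bernoulli numbers $B_k$. For even $k\ge2$ let
$$
G_k=-\frac{B_k}{2k}+\sum_{m,n\ge1}m^{k-1}q^{mn},\qquad E_k=-\frac{2k}{B_k}G_k,\qquad D=q\frac d{dq}.
$$
Ramanujan's equations
$$
12DE_2=E_2^2-E_4,\qquad 3DE_4=E_2E_4-E_6,\qquad 2DE_6=E_2E_6-E_4^2
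$$
show that $D^jG_k\in\Q[E_2,E_4,E_6]$. We denote by $h_k^{(j)}$ the value of this polynomial at
$$
(E_2,E_4,E_6)=(1,10,28),
$$
and we write $h_k,h_k',h_k'',h_k'''$ for $j=0,1,2,3$. Thus $\wp(z)=z^{-2}+2\sum_{k\ge4}h_kz^{k-2}/(k-2)!$ solves $\wp'^2=4\wp^3-\frac56\wp+\frac7{54}$, and
$$
h_4=\tfrac1{24},\ \ h_6=-\tfrac1{18},\ \ h_8=\tfrac5{24},\ \ h_{10}=-\tfrac{35}{33},\qquad
h_2'=\tfrac1{32},\ \ h_4'=-\tfrac1{40},\ \ h_6'=\tfrac1{14}.
$$

\begin{theorem}\label{th1}
Let $p>3$ be a prime. Then $ph_{p-1}^{(\eps)}$ is a $p$-adic unit, and modulo $p^4$ we have
$$
\sum_{k=0}^{p-1}A_k\equiv
\begin{cases}
\displaystyle \lambda_p+8p^2\,\frac{h_{p-3}}{h_{p-1}}&\text{if }p\equiv1,3\pmod8,\vspace{2mm}\\
\displaystyle -\frac{17}{192}\,p^2\lambda_p+8p^2\,\frac{h'_{p-3}}{h'_{p-1}}&\text{if }p\equiv5,7\pmod8.
\end{cases}
$$
\end{theorem}

\begin{remark}\label{sharp}
For $p=5,7,11$ the last term is congruent modulo $p^4$ to $3p^3$, $p^3$, $3p^3$ respectively. In particular \eqref{beukers} does not hold modulo $p^4$ in general. The prime $3$ must be excluded: the sum is then $79$, while the unit $(1\pm\sqrt{-2})^2$ is $16$ modulo $27$.
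\end{remark}

Theorem \ref{th1} is the beginning of an identity which holds to all orders and for every length divisible by $p$. Put
$$
S(n)=\sum_{k=0}^{n-1}A_k,\qquad T(n)=\sum_{k=0}^{n-1}(64k^2+64k+17)A_k,
$$
and
$$
M_p=\begin{pmatrix}\lambda_p&0\\0&p^2/\lambda_p\end{pmatrix}\ \text{ if }\eps=0,\qquad
M_p=\begin{pmatrix}0&-p^2\lambda_p/192\\-192/\lambda_p&0\end{pmatrix}\ \text{ if }\eps=1 .
$$

\begin{theorem}\label{th2}
Let $p>3$ be a prime. There are unique $a_m,b_m\in p^{-\lfloor (m+2)/(p-1)\rfloor}\Z_p$ $(m\ge0)$ such that for every positive integer $n$,
\begin{equation}\label{exact}
\begin{pmatrix}S(np)\\T(np)\end{pmatrix}=M_p\begin{pmatrix}S(n)\\T(n)\end{pmatrix}
+\sum_{m=0}^\infty (np)^{m+3}\big(A_n+(-1)^mA_{n-1}\big)\begin{pmatrix}a_m\\b_m\end{pmatrix}.
\end{equation}
\end{theorem}

The next theorem evaluates the leading coefficients.

\begin{theorem}\label{th3}
For every prime $p>3$ we have
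\begin{equation}\label{a0b0}
a_0\equiv\frac{4h^{(\eps)}_{p-3}}{3p\,h^{(\eps)}_{p-1}},\qquad
b_0\equiv-\frac{32h^{(2+\eps)}_{p-3}}{3^{\eps}p\,h^{(\eps)}_{p-1}}\pmod p .
\end{equation}
If $p\equiv1,3\pmod 8$, then moreover
\begin{equation}\label{a0exact}
a_0=\frac43\lim_{r\to\infty}\frac{h_{(p-1)p^{r-1}-2}}{p^r\,h_{(p-1)p^{r-1}}}\quad\text{in }\Z_p .
\end{equation}
\end{theorem}

\begin{remark}
(a) Up to normalization, the limit in \eqref{a0exact} is the value of the $p$-adic Eisenstein series of weight $-2$ at a CM point, that is, a value of Katz's $p$-adic $L$-function \cite{Katz76} of $\Q(\sqrt{-2})$. Bertin's evaluation \cite{Ber} of the Mahler measure of $x+x^{-1}+y+y^{-1}+z+z^{-1}-2$ is a complex counterpart.

(b) We do not obtain closed forms for $a_m,b_m$ with $m\ge1$, and for $\eps=1$ we evaluate $a_0$ only modulo $p$. Theorem \ref{allorders} shows that \eqref{exact} still gives congruences of every order in which these coefficients do not appear.
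\end{remark}

As in \cite{Beu24}, we view the sum as a value at a CM point of a modular curve of level $6$. We then compare two Frobenius lifts on the de Rham cohomology of the universal elliptic curve, in the setting of Katz \cite{Katz73} and Scholl \cite{Scholl}. The comparison is analytic in $n$, and it determines the error term because there is no nonzero modular form of weight $-2$ modulo $p$. The limit $n\to0$ satisfies the equation of the syntomic Eisenstein class, which Bannai and Kings \cite{BK} described on the ordinary locus. Lemma \ref{eis} is a simple case of their description, and we prove it directly.

Section 2 contains the proof of Theorem \ref{th2}. Theorems \ref{th1} and \ref{th3} are proved in Section 3, and Section 4 gives three applications. From now on $p>3$.

\section{Proof of Theorem \ref{th2}}

The first two lemmas collect known results. Write $q=e^{2\pi i\tau}$ and $\eta_d=\eta(d\tau)$, where $\eta$ is Dedekind's function, and put
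$$
t=\Big(\frac{\eta_1\eta_6}{\eta_2\eta_3}\Big)^{12},\qquad
\Theta=\frac{(\eta_2\eta_3)^7}{(\eta_1\eta_6)^5},\qquad \Lambda=\frac{Dt}t,\qquad \theta=t\frac d{dt}.
$$

\begin{lemma}[{\cite{Beu87}, \cite[Section 5.4]{Zag}}]\label{param}
The function $t$ is modular for $\Gamma_0(6)$, with simple zeros at the cusps $\infty,0$ and simple poles at the cusps $1/2,1/3$. The forms $\Theta,\Lambda$ lie in $M_2(\Gamma_0(6))$, the only zeros of $\Theta$ are simple zeros at $1/2,1/3$, and $\Lambda^2=(1-34t+t^2)\Theta^2$. The operator
$$
L=\theta^3-t(2\theta+1)(17\theta^2+17\theta+5)+t^2(\theta+1)^3
$$
annihilates $\Theta,\tau\Theta,\tau^2\Theta$.
\end{lemma}

Comparing kernels and leading coefficients, we get for any $f$
\begin{equation}\label{bol}
D^3\big(f(t)/\Theta\big)=\Theta\Lambda\cdot Lf .
\end{equation}

Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, and let $X$ be the $p$-adic completion of the smooth proper curve $X_1(6)$ over $W$. Note that $\Gamma_0(6)=\pm\Gamma_1(6)$. Let $\cH$ be the first de Rham cohomology of the universal elliptic curve, with its Gauss--Manin connection $\nabla$, which has logarithmic poles at the cusps. Let $\uw\subset\cH$ be the Hodge bundle, so that forms of weight $k$ are sections of $\uw^k$. We write $\overline m$ for the image of $m\in\cH$ in $\cH/\uw=\uw^{-1}$.

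Let $U_1\subset X$ be the open set where $\Lambda$ is invertible, and let $U_2$ be the complement of the cusps. Then $X=U_1\cup U_2$, and $t:U_1\to\mathbb P^1$ is \'etale. By a \emph{lift} on an open set $U$ we mean an endomorphism $\sigma$ of $\mathcal O_U$ which extends the Frobenius of $W$, reduces to the $p$th power map, and makes $\sigma(t)/t^p$ regular at the cusps in $U$. There is a unique lift $\sigma_1$ on $U_1$ with $\sigma_1(t)=t^p$. We also fix a lift $\sigma_2$ on the affine set $U_2$.

\begin{lemma}[{\cite{Katz73,KatzD,Scholl}}]\label{crystal}
{\rm(i)} The connection induces an isomorphism $\uw\to\uw^{-1}\otimes\Omega^1_X(\log)$. At each cusp the Tate curve gives a formal basis $\omega_\infty,\nu_\infty$ of $\cH$ with $\omega_\infty\in\uw$, $\overline{\nu_\infty}=\omega_\infty^{-1}$, $\nabla\omega_\infty=\nu_\infty\,dq/q$ and $\nabla\nu_\infty=0$.

{\rm(ii)} Each lift $\sigma$ gives a horizontal $\sigma$-linear map $\varphi_\sigma:\cH\to\cH$ with $\varphi_\sigma\uw\subset p\cH$ and $\varphi_\sigma\nu_\infty=\nu_\infty$. If $\sigma$ preserves the ideal of a non-cuspidal $W$-point, then $\varphi_\sigma$ induces the crystalline Frobenius $\varphi$ on the fibre at that point.

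{\rm(iii)} For two lifts $\sigma,\sigma'$ on an open subset of $U_1$ we have
\begin{equation}\label{taylor}
\varphi_{\sigma'}m=\sum_{j\ge0}\frac{(p\ell)^j}{j!}\,\varphi_\sigma(\nabla_\theta^jm),\qquad \ell=\frac1p\log\frac{\sigma'(t)}{\sigma(t)} .
\end{equation}

{\rm(iv)} We have $\overline{\varphi_\sigma m}\equiv E_{p-1}\overline m^{\,p}\pmod p$. The zeros of $E_{p-1}$ modulo $p$ are the supersingular points, and they are simple.

{\rm(v)} On the ordinary locus, dividing by the canonical subgroup defines a lift $\sigma_0$. It satisfies $\sigma_0(q)=q^p$, $\varphi_{\sigma_0}\uw\subset\uw$ and $\varphi_{\sigma_0}\omega_\infty=p\omega_\infty$.
\end{lemma}

We work in $\cV=\operatorname{Sym}^2\cH$, filtered by $\cV^0=\cV$, $\cV^1=\uw\cH$ and $\cV^2=\uw^2$. Formula \eqref{taylor} holds on $\cV$, and
\begin{equation}\label{filt}
\nabla_\theta\cV^i\subset\cV^{i-1}\quad(i=1,2),\qquad \varphi_\sigma\cV^i\subset p^i\cV .
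\end{equation}
Let $\pr:\cV\to\cV/\cV^1=\uw^{-2}$ be the projection. By Lemma \ref{crystal}(i), for each section $g$ of $\uw^{-2}$ there is a unique section $\widetilde g$ of $\cV$ with $\pr\widetilde g=g$ and $\nabla\widetilde g\in\cV^2\otimes\Omega^1_X(\log)$. In any frame with $\omega\in\uw$, $\overline\nu=\omega^{-1}$, $\nabla\omega=\nu\,du$ and $\nabla\nu=0$, we have
\begin{equation}\label{tilde}
\widetilde g=g\nu^2-g'\omega\nu+\tfrac12g''\omega^2,\qquad \nabla\widetilde g=\tfrac12g'''\omega^2\,du,
\end{equation}
where primes denote $d/du$. At a cusp we may take $u=\log q$.

For $N\in\Z$ put $F_N=\sum_{0\le k<N}A_kt^k$ if $N\ge0$, and $F_N=-\sum_{N\le k<0}A_kt^k$ if $N<0$. We extend $S$ and $T$ to $\Z$ by the same convention; both become odd functions. By \eqref{rec} and telescoping, $LF_N=N^3t^N(A_{N-1}t-A_N)$. Set
$$
v_N=\widetilde{F_N/\Theta},\qquad \xi_N=\tfrac12(A_{N-1}t-A_N)\Theta\in\Gamma(X,\cV^2).
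$$
Then \eqref{bol} and \eqref{tilde} give
\begin{equation}\label{dv}
\nabla_\theta v_N=N^3t^N\xi_N .
\end{equation}

Fix an embedding of $\overline\Q\subset\C$ in $\C_p$, and let $P$ be the point given by $\tau_0=(2+\sqrt{-2})/6$. Put
$$
\mu_1=1,\quad\mu_2=\sqrt{-2},\quad\mu_3=1+\sqrt{-2},\quad\mu_6=\mu_2\mu_3,\qquad \rho_d=d/\mu_d^2 .
$$
Then $(\rho_1,\rho_2,\rho_3,\rho_6)=(1,-1,\rho,-\rho)$ with $\rho=(-1-2\sqrt{-2})/3$. The number $\vartheta=-(1+\rho)/4$ and its complex conjugate $\bar\vartheta$ satisfy
$$
\vartheta\bar\vartheta=\tfrac1{12},\qquad 1-\rho=-4\sqrt{-2}\,\vartheta,\qquad 1+\rho^2=-8\vartheta^2 .
$$

\begin{lemma}\label{cm}
{\rm(i)} $P$ is a $W$-point of $U_1\cap U_2$ with $t(P)=1$. Its elliptic curve is $C:y^2=x^3+4x^2+2x$, with endomorphism ring $\Z[\sqrt{-2}]$, and its subgroup of order $6$ is stable under this ring. The classes $\omega_0=dx/y$ and $\nu_0=(x+1)\,dx/(4y)$ are eigenvectors of the endomorphisms, and $\overline{\nu_0}=\omega_0^{-1}$.

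{\rm(ii)} Put $s=t-1$. Let $\hat\omega,\hat\nu$ be the horizontal sections over $W[1/p][[s]]$ with values $\omega_0,\nu_0$ at $P$, and define $u$ by $\hat\omega+u\hat\nu\in\uw$. Expand a form $f$ of weight $k$ as $f(u)(\hat\omega+u\hat\nu)^k$. If $f=\sum_{d\mid6}r_dG_k(d\tau)$ is a modular form, then
\begin{equation}\label{values}
f^{(j)}(0)=h_k^{(j)}\sum_{d\mid 6}r_d\,d^j\mu_d^{-k-2j}.
\end{equation}

{\rm(iii)} Put $\mathbf e_S=\nu_0^2/\vartheta$ and $\mathbf e_T=-\vartheta\omega_0^2/4$. Then
$$
v_N(P)\in S(N)\mathbf e_S+T(N)\mathbf e_T+W\omega_0\nu_0\qquad(N\in\Z).
$$
\end{lemma}

\begin{proof}
The formulas are algebraic, so we may check them over $\C$. Let $E_2^*=E_2-3/(\pi\operatorname{Im}\tau)$, and let $\delta=D-k/(4\pi\operatorname{Im}\tau)$ in weight $k$. The derivation $\delta$ acts on $\Q[E_2^*,E_4,E_6]$ as $D$ acts on $\Q[E_2,E_4,E_6]$.

For $d\mid6$ we have $\Z+d\tau_0\Z=\mu_d\tau_0\Z[\sqrt{-2}]$. This gives the endomorphism ring and the stability of the subgroup. It also gives
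\begin{equation}\label{homog}
f(d\tau_0)=\mu_d^{-k}f(\tau_0)\qquad\text{for }f\in\Q[E_2^*,E_4,E_6]\text{ of weight }k.
\end{equation}
With $e_d=dE_2^*(d\tau)$ we have
\begin{gather*}
2\Lambda=e_1-e_2-e_3+e_6,\qquad 24\,\delta\Theta/\Theta=-5e_1+7e_2+7e_3-5e_6,\\
24\Theta=-5e_1+e_2-e_3+5e_6,\\
5(e_2-e_1)^2=E_4(\tau)+4E_4(2\tau),\qquad 7(e_2-e_1)^3=8E_6(2\tau)-E_6(\tau).
\end{gather*}
The first two identities come from the eta products. The other three are identities of modular forms with Sturm bound at most $2$, and are checked on $q$-expansions.

Put $\Omega^2=E_2^*(\tau_0)$. By \eqref{homog}, $e_d(\tau_0)=\rho_d\Omega^2$. Hence $\Theta(\tau_0)=\vartheta\Omega^2$, so that $\Omega\neq0$, and $E_4(\tau_0)=10\Omega^4$, $E_6(\tau_0)=28\Omega^6$. Write $f(P)=f(\tau_0)/\Omega^k$ in weight $k$. Then $\delta e_d(P)=-\frac34\rho_d^2$, and at $P$ we find
\begin{equation}\label{atP}
\Theta=\vartheta,\quad \Lambda=1-\rho,\quad\frac{\delta\Theta}\Theta=-\frac{1-\rho}2,\quad\delta\Lambda=0,\quad\delta\Big(\frac{\delta\Theta}\Theta\Big)=\frac{\vartheta^2}2 .
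\end{equation}
So $\Lambda(P)$ is a $p$-adic unit and $1-34t+t^2=-32$ at $P$. Applying \eqref{homog} to $\eta^{24}$ gives $t(P)^2=1$. Therefore $t(P)=1$.

On the curve $y_1^2=4x_1^3-\frac{E_4}{12}x_1+\frac{E_6}{216}$ we have $\omega_\infty=dx_1/y_1$ and $\nu_\infty=(x_1-E_2/12)\omega_\infty$ \cite[Appendix 1]{Katz73}. The line $H^{0,1}$, which is an eigenline at $\tau_0$, is spanned by
$$
\nu_\infty+\frac{\omega_\infty}{4\pi\operatorname{Im}\tau}=\Big(x_1-\frac{E_2^*}{12}\Big)\omega_\infty .
$$
Rescaling by $\Omega$ replaces $(E_2^*,E_4,E_6)$ by $(1,10,28)$. The substitution $x_1=x/4+1/3$, $y_1=y/4$ then gives $C$, $\omega_0$ and $\nu_0$. As $C$ has good reduction at $p$, (i) follows.

Put $w=(\tau-\tau_0)/(\tau-\bar\tau_0)$. From $\omega_\infty(\tau)=\omega_\infty(\tau_0)+2\pi i(\tau-\tau_0)\nu_\infty$ we obtain
$$
u=-4\pi\operatorname{Im}(\tau_0)\,\Omega^2w,\qquad \hat\omega+u\hat\nu=\Omega(1-w)\omega_\infty .
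$$
The Taylor expansion of a modular form in $w$ \cite[Section 5.1]{Zag} therefore reads $f^{(j)}(0)=(\delta^jf)(P)$. Together with \eqref{homog} this proves (ii).

Finally, \eqref{atP} gives
$$
\delta^2(t^k/\Theta)(P)=\frac1\vartheta\Big(\big(k+\tfrac12\big)^2(1-\rho)^2-\frac{\vartheta^2}2\Big)=-\frac\vartheta2(64k^2+64k+17).
$$
Now (iii) follows from \eqref{tilde} in the frame $\hat\omega+u\hat\nu,\ \hat\nu$.
\end{proof}

The next lemma uses Katz's method \cite{Katz81} of reading off Frobenius from formal expansions.

\begin{lemma}\label{frob}
There is $c\in\Z_p^\times$ such that
\begin{align*}
&\varphi\omega_0=pc\,\omega_0,\quad\varphi\nu_0=c^{-1}\nu_0,\quad c^{-2}=\lambda_p&&\text{if }\eps=0,\\
&\varphi\omega_0=pc\,\nu_0,\quad\varphi\nu_0=-c^{-1}\omega_0,\quad c^2=\lambda_p/4&&\text{if }\eps=1.
\end{align*}
Consequently $\varphi$ preserves $W\omega_0\nu_0$, and its matrix on $\mathbf e_S,\mathbf e_T$ is $M_p$.
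\end{lemma}

\begin{proof}
The semilinear map $\varphi$ commutes with endomorphisms, and the Frobenius of $W$ sends $\sqrt{-2}$ to $(-1)^\eps\sqrt{-2}$. So $\varphi$ preserves the two eigenlines if $\eps=0$ and exchanges them if $\eps=1$. Its matrix has entries in $\Z_p$ and determinant $p$. This gives the stated shape. If $\eps=0$, then $c^{-1}$ is the unit root of the Frobenius endomorphism, an element of $\Z[\sqrt{-2}]$ of norm $p$.

To find $c$, use the formal parameter $z$ at the origin of $C$ defined by $x=(1-z^2)^2/z^2$ and $y=(z^2-1)\sqrt{1+z^8}/z^3$. Then
$$
\omega_0=\frac{2(1+z^2)\,dz}{\sqrt{1+z^8}}=\sum_mw_{0,m}z^m\frac{dz}z,\qquad
\nu_0=\frac{(1+z^6)\,dz}{2z^2\sqrt{1+z^8}}=\sum_mw_{1,m}z^m\frac{dz}z,
$$
where $w_{0,8j+1}=w_{0,8j+3}=2\binom{-1/2}j$ and $w_{1,8j-1}=w_{1,8j+5}=\frac12\binom{-1/2}j$. Modulo $d\Z_p((z))$, Frobenius acts on formal expansions by $z\mapsto z^p$ \cite{Katz81}. Hence
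$$
w_{0,m}\equiv c\,w_{\eps,pm}\pmod{m\Z_p}.
$$

Take $m=p^{2r}=8j+1$. Every digit of $j$ in base $p^2$ is $(p^2-1)/8$, so Kummer's theorem gives $\ord_pw_{0,m}\le r$. With $J=pj+\lfloor(p+1)/8\rfloor$ we get
$$
\frac{4^\eps}c=\lim_{r\to\infty}\binom{-1/2}J\Big/\binom{-1/2}j .
$$
The factors divisible by $p$ in $(1/2)_J$ and in $J!$ have products $p^j(1/2)_j$ and $p^jj!$. So this quotient equals
$$
\pm\frac{\Gamma_p(1/2+J)}{\Gamma_p(1/2)\Gamma_p(1+J)} .
$$
Here $J\to-\frac18,-\frac38,-\frac58,\frac18$ for $p\equiv1,3,5,7\pmod8$ respectively. Recall that
$$
\Gamma_p(a)\Gamma_p(1-a)=\pm1,\qquad \Gamma_p(\tfrac98)=-\tfrac18\Gamma_p(\tfrac18),\qquad \Gamma_p(\tfrac12)^2=-\Big(\frac{-1}p\Big).
$$
It follows that the square of the limit is $\lambda_p$ if $\eps=0$, and $64/\lambda_p$ if $\eps=1$. This gives $c^2$.

The last assertion is clear if $\eps=0$. If $\eps=1$, then
$$
\varphi\mathbf e_S=\frac{\omega_0^2}{c^2\bar\vartheta}=-\frac{192}{\lambda_p}\mathbf e_T,\qquad
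\varphi\mathbf e_T=-\frac{p^2c^2\bar\vartheta}4\nu_0^2=-\frac{p^2\lambda_p}{192}\mathbf e_S.\qedhere
$$
\end{proof}

For a nonzero integer $n$ and a lift $\sigma$, define
$$
Z_{n,\sigma}=(np)^{-3}t^{-np}\big(v_{np}-\varphi_\sigma v_n\big).
$$
By \eqref{dv} and \eqref{taylor}, on open subsets of $U_1$ we have
\begin{gather}
\Big(\nabla+np\frac{dt}t\Big)Z_{n,\sigma}=\xi_{np}\frac{dt}t-\frac1{p^3}\Big(\frac{\sigma(t)}{t^p}\Big)^n\varphi_\sigma(\xi_n)\frac{d\sigma(t)}{\sigma(t)},\label{dZ}\\
Z_{n,\sigma}-Z_{n,\sigma'}=\Big(\frac{\sigma(t)}{t^p}\Big)^n\sum_{j\ge1}\frac{p^{j-3}\ell^j}{j!}\,\varphi_\sigma\big((\nabla_\theta+n)^{j-1}\xi_n\big).\label{ZZ}
\end{gather}

\begin{lemma}\label{regular}
For $i=1,2$ we have $Z_{n,\sigma_i}\in\Gamma(U_i,\cV)[1/p]$.
\end{lemma}

\begin{proof}
Only $i=1$ and the cusps need attention. Suppose first that $n>0$ and the cusp is a pole of $t$, or that $n<0$ and it is a zero of $t$. Then $t^{-N}F_N/\Theta$ is regular there for $N=n$ and $N=np$. By \eqref{tilde}, so is $t^{-N}v_N$. Hence so is
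$$
(np)^3Z_{n,\sigma_1}=t^{-np}v_{np}-\varphi_{\sigma_1}(t^{-n}v_n).
$$

In the other two cases put $F=\sum_{k\ge0}A_kt^k$ if $n>0$, and $F=-\sum_{k<0}A_kt^k$ if $n<0$. At the cusp, $F/\Theta$ is a power series killed by $D^3$, so it is a constant $\gamma$. This constant is rational, because $\Theta$ and $t\Theta$ are rational combinations of the $e_d$ and thus have rational constant terms at all cusps. Therefore $\varphi_{\sigma_1}$ fixes $\widetilde{F/\Theta}=\gamma\nu_\infty^2$. Since $t^{-N}(F_N-F)/\Theta$ is regular, the preceding argument applies with $v_N-\gamma\nu_\infty^2$ in place of $v_N$.
\end{proof}

Let $M$ be a $p$-adically complete torsion-free $W$-module. Call a family $(x_n)_{n\in\Z\setminus\{0\}}$ in $M[1/p]$ \emph{admissible} if
$$
x_n=\sum_{m\ge0}(np)^m(A_ny_m+A_{n-1}y_m')\quad\text{with fixed }y_m,y_m'\in p^{-\lfloor(m+2)/(p-1)\rfloor}M .
$$
This property is preserved by sums, by multiplication by $np$, and by $W$-linear maps between such modules.

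\begin{lemma}\label{key}
The family $Z_{n,\sigma_1}$ is admissible for $M=\Gamma(U_1,\cV)$.
\end{lemma}

\begin{proof}
On $U_1\cap U_2$, formula \eqref{ZZ} becomes
$$
Z_{n,\sigma_1}-Z_{n,\sigma_2}=\sum_{m\ge0}(np)^m\sum_{i\ge0}\binom{m+i}i\frac{\ell^{m+i+1}}{(m+i+1)!}\,p^{i-2}\varphi_{\sigma_1}(\nabla_\theta^i\xi_n).
$$
By \eqref{filt}, the $i$th inner term has order at least
$$
\max(i-2,0)-\Big\lfloor\frac{m+i}{p-1}\Big\rfloor\ge-\Big\lfloor\frac{m+2}{p-1}\Big\rfloor ,
$$
and the double series converges. As $\xi_n$ is linear in $A_n$ and $A_{n-1}$, the family $Z_{n,\sigma_1}-Z_{n,\sigma_2}$ is admissible.

Consider the difference of the restriction maps,
$$
\partial:\Gamma(U_1,\uw^{-2})\oplus\Gamma(U_2,\uw^{-2})\longrightarrow\Gamma(U_1\cap U_2,\uw^{-2}).
$$
It is injective modulo $p$, because $\uw^{-2}$ has negative degree on the special fibre. Both modules are completions of free $W$-modules. By extending a basis modulo $p$ and lifting it, we see that $\partial$ has a $W$-linear left inverse. By Lemma \ref{regular}, this left inverse sends $\pr(Z_{n,\sigma_1}-Z_{n,\sigma_2})$ to $(\pr Z_{n,\sigma_1},\pr Z_{n,\sigma_2})$. Hence $\pr Z_{n,\sigma_1}$ is admissible.

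By \eqref{dZ} we have
$$
(\nabla_\theta+np)Z_{n,\sigma_1}\equiv-p^{-2}\varphi_{\sigma_1}\xi_n\pmod{\cV^2},
$$
and the right side is admissible by \eqref{filt}. On $U_1$ the operator $\nabla_\theta$ induces isomorphisms $\cV^2\to\cV^1/\cV^2$ and $\cV^1/\cV^2\to\cV/\cV^1$. So any section $Z$ is recovered from $\pr Z$ and $(\nabla_\theta+z)Z\bmod\cV^2$ by solving a triangular system. The solution is a polynomial in $z$ whose coefficients are $W$-linear maps. Taking $z=np$ proves the lemma.
\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{th2}}. The lift $\sigma_1$ preserves the ideal of $P$, so
$$
(np)^3Z_{n,\sigma_1}(P)=v_{np}(P)-\varphi v_n(P).
$$
By Lemmas \ref{cm}(iii) and \ref{frob}, the coordinates of this vector along $\mathbf e_S,\mathbf e_T$ are
$$
R(n):=\begin{pmatrix}S(np)\\T(np)\end{pmatrix}-M_p\begin{pmatrix}S(n)\\T(n)\end{pmatrix}.
$$
Lemma \ref{key} gives $R(n)=\sum_m(np)^{m+3}(A_ny_m+A_{n-1}y_m')$ for all $n\ne0$. Since $R$ is odd, $R(n)=\frac12(R(n)-R(-n))$. Using $A_{-n}=A_{n-1}$ we obtain \eqref{exact} with coefficient vectors $\frac12(y_m+(-1)^my_m')$, whose entries lie in $p^{-\lfloor(m+2)/(p-1)\rfloor}W$.

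Beukers \cite{Beu85} and Coster \cite{Cos} proved that $A_{p^r-1}\equiv A_{p^{r-1}-1}$ and $A_{p^r}\equiv A_{p^{r-1}}$ modulo $p^{3r}$. So the limits
\begin{equation}\label{ab}
\alpha=\lim_{r\to\infty}A_{p^r},\qquad\beta=\lim_{r\to\infty}A_{p^r-1}
\end{equation}
exist, with $\alpha\equiv5$ and $\beta\equiv1\pmod p$.

Suppose that two expansions \eqref{exact} with such coefficients first differ at the index $m$. Subtract them, divide by $(np)^{m+3}$, and let $n=p^r$ with $r\to\infty$. This gives $\alpha+(-1)^m\beta=0$, which is false. So the coefficients are unique. They are therefore fixed by the Frobenius of $W$, and lie in $\Q_p$.\qed

\section{Proofs of Theorems \ref{th1} and \ref{th3}}

Put $\xi=\frac12(\beta t-\alpha)\Theta$, with $\alpha,\beta$ as in \eqref{ab}. By Lemma \ref{key} and \eqref{ZZ}, for any lift $\sigma$ on an open set $U\subset U_1$ the limit
$$
Y_\sigma=\lim_{r\to\infty}Z_{p^r,\sigma}\in\Gamma(U,\cV)
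$$
exists. Passing to the limit in \eqref{dZ}, \eqref{ZZ} and \eqref{exact}, we get
\begin{gather}
\nabla Y_\sigma=\xi\frac{dt}t-\frac1{p^3}\varphi_\sigma(\xi)\frac{d\sigma(t)}{\sigma(t)},\label{dY}\\
Y_\sigma-Y_{\sigma'}=\sum_{j\ge1}\frac{p^{j-3}\ell^j}{j!}\varphi_\sigma(\nabla_\theta^{j-1}\xi),\label{YY}\\
Y_{\sigma_1}(P)\in(\alpha+\beta)(a_0\mathbf e_S+b_0\mathbf e_T)+W\omega_0\nu_0.\label{YP}
\end{gather}
Define
$$
(c_1,c_2,c_3,c_6)=\alpha(7,-1,1,-7)+\beta(1,-7,7,-1).
$$
Then
\begin{equation}\label{csum}
\sum_{d\mid6}c_d\rho_d=-32(\alpha+\beta)\vartheta,\qquad \sum_{d\mid6}c_d\rho_d^{-1}=-32(\alpha+\beta)\bar\vartheta .
\end{equation}

\begin{lemma}\label{eis}
Let $k_r=(p-1)p^{r-1}$. On the ordinary part of $U_1$ we have $Y_{\sigma_0}=\widetilde{g_0}$, where
$$
g_0=\lim_{r\to\infty}\sum_{d\mid6}\frac{c_d}d\cdot\frac{G_{k_r-2}(d\tau)}{E_{k_r}(d\tau)} .
$$
\end{lemma}

\begin{proof}
We have
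\begin{align*}
\Theta\Lambda&=1-7q-59q^2-205q^3-475q^4+\cdots,\\
t\Theta\Lambda&=q-19q^2+91q^3-179q^4+\cdots .
\end{align*}
The Sturm bound for $M_4(\Gamma_0(6))$ is $4$, so
$$
(\beta t-\alpha)\Theta\Lambda=\sum_{d\mid 6}c_dd^2G_4(d\tau)=:G(q).
$$
By \eqref{dY} and Lemma \ref{crystal}(v), $\nabla Y_{\sigma_0}=\frac12(G(q)-G(q^p))\omega_\infty^2\,dq/q$. Thus $Y_{\sigma_0}=\widetilde g$ for a section $g$ with $D^3g=G(q)-G(q^p)$.

By the congruences of von Staudt and Kummer, $E_{k_r}\equiv1\pmod{p^r}$, and $G_{k_r-2}$ converges uniformly to a series
$$
G_{-2}=\text{constant}+\sum_{m,n\ge1,\ p\nmid m}m^{-3}q^{mn}\in\Z_p[[q]] .
$$
By the $q$-expansion principle, $g_0$ is therefore a section of $\uw^{-2}$ on the ordinary locus. Since $D^3G_{-2}=G_4(q)-G_4(q^p)$, the $q$-expansion of $g-g_0$ is constant.

If this constant were nonzero, dividing by it would give a section $f$ of $\uw^{-2}$ with $q$-expansion $1$. Then $f^{(p-1)/2}E_{p-1}=1$ in the function field of the special fibre. This is impossible, because $E_{p-1}$ has a simple zero and $(p-1)/2\ge2$.
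\end{proof}

Put $\cG=\sum_{d\mid6}c_dd^{-1}G_{p-3}(d\tau)$. When $p=5$, replace $(c_d)$ in this definition by the congruent vector $(1,-7,7,-1)$, for which $\sum_d c_d/d^2=0$. Then $\cG$ is a modular form of weight $p-3$ for every $p>3$, and comparing $q$-expansions gives
\begin{equation}\label{g0G}
E_{p-1}g_0\equiv\cG\pmod p .
\end{equation}
The numbers $h^{(j)}_{p-3}$ are $p$-integral, and $\mu_d^{1-p}\equiv\rho_d^{-\eps}\pmod p$. So \eqref{values} yields
\begin{equation}\label{Gj}
\cG^{(j+\eps)}(0)\equiv h_{p-3}^{(j+\eps)}\sum_{d\mid6}c_d\rho_d^{\,j-1}\pmod p .
\end{equation}

When $\eps=1$ the point $P$ is supersingular, and $g_0$ is not defined there. The following lemma deals with this. Note that $\hat\omega,\hat\nu$ and $u$ are integral modulo $s^p$, since the only denominators that arise divide $(p-1)!$. By Lemma \ref{crystal}(i), $u$ generates the ideal $(s)$ of $W[s]/(s^p)$.

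\begin{lemma}\label{local}
The number $\kappa=E_{p-1}^{(\eps)}(0)$ is a $p$-adic unit. There is a section $g$ of $\uw^{-2}$ near $P$ such that $Y_{\sigma_1}(P)=\widetilde g(P)$ and
\begin{equation}\label{lhop}
\kappa u^\eps g(u)\equiv\cG(u)-\eps\,\cG(0)\pmod{(p,u^p)} .
\end{equation}
\end{lemma}

\begin{proof}
Choose a generator $\omega$ of $\uw$ near $P$ with $\omega\equiv\hat\omega+u\hat\nu\pmod{s^p}$, and use it to trivialize all powers of $\uw$. Modulo $s^p$, the images of $\hat\nu$ and $\hat\omega$ in $\uw^{-1}$ are then $1$ and $-u$.

Let $\sigma_3$ be the lift on $U_1\cap U_2$ with $\sigma_3(s)=s^p$. For a section $m$ of $\cH$, horizontality of $\varphi_{\sigma_3}$ gives $\nabla\varphi_{\sigma_3}m\equiv0\pmod{s^{p-1}}$. So modulo $s^p$, the section $\varphi_{\sigma_3}m$ is the horizontal section with value $\varphi(m(P))$ at $P$. Take $m\equiv\hat\nu\pmod{s^p}$. Lemmas \ref{crystal}(iv) and \ref{frob} give
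\begin{equation}\label{hasse}
E_{p-1}\equiv c^{-1}u^\eps\pmod{(p,u^p)} .
\end{equation}
In particular $\kappa\equiv c^{-1}\pmod p$ is a unit.

By \eqref{YY}, we have $Y_\sigma(P)=Y_{\sigma_1}(P)$ whenever $\sigma(t)$ takes the value $1$ at $P$.

\medskip
\noindent{\it Case 1}. $\eps=0$.

Here $P$ is ordinary, and the canonical subgroup of $C$ is the kernel of an endomorphism of degree $p$. This endomorphism preserves the subgroup of order $6$, so $\sigma_0(t)$ takes the value $1$ at $P$. By Lemma \ref{eis}, \eqref{g0G} and \eqref{hasse}, we may take $g=g_0$.

\medskip
\noindent{\it Case 2}. $\eps=1$.

Take $g=\pr Y_{\sigma_3}$. By \eqref{dY}, $\nabla_\theta Y_{\sigma_3}\equiv\xi\pmod{s^{p-1}}$. As $\xi\in\cV^2$ and $p-1\ge2$, it follows that $\widetilde g(P)=Y_{\sigma_3}(P)=Y_{\sigma_1}(P)$.

We now compare $\sigma=\sigma_3$ with $\sigma'=\sigma_0$ in the function field of the special fibre. Write
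$$
\xi=f\omega^2,\qquad \omega'=\nabla_\theta\omega,\qquad \phi_1=\overline{\varphi_{\sigma_3}\omega}/p,\qquad \phi_2=\overline{\varphi_{\sigma_3}\omega'} .
$$
Since $\varphi_{\sigma_0}\omega\in\uw$, formula \eqref{taylor} gives $\phi_1+\ell\phi_2\equiv0\pmod p$. The terms of \eqref{YY} with $j\ge4$ vanish modulo $p$, because $p\ge5$. Moreover $\nabla_\theta\xi\equiv2f\omega\omega'$ modulo $\cV^2$, and $\nabla_\theta^2\xi\equiv2f\omega'^2$ modulo $\cV^1$. Hence
$$
g-g_0\equiv f^p\Big(\ell\phi_1^2+\ell^2\phi_1\phi_2+\frac{\ell^3\phi_2^2}3\Big)\equiv-\frac{f^p\phi_1^3}{3\phi_2}\pmod p .
$$
By Lemma \ref{crystal}, $\overline{\omega'}$ is a unit at $P$ and $\phi_2\equiv E_{p-1}\overline{\omega'}^{\,p}\pmod p$. With \eqref{g0G} we obtain
$$
E_{p-1}g\equiv\cG-\frac{\phi_1^3}3\big(f/\overline{\omega'}\big)^p\pmod p .
$$
Now $\varphi_{\sigma_3}\omega\equiv pc\,\hat\nu\pmod{s^p}$, so $\phi_1\equiv c\pmod{s^p}$. The last term is therefore constant modulo $(p,s^p)$. By \eqref{hasse}, evaluation at $u=0$ shows that this constant is $\cG(0)$, and \eqref{lhop} follows.
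\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{th3}}. We have $\kappa=-2(p-1)h^{(\eps)}_{p-1}/B_{p-1}$ and $pB_{p-1}\equiv-1\pmod p$. Hence $ph_{p-1}^{(\eps)}$ is a unit and $\kappa\equiv-2ph^{(\eps)}_{p-1}\pmod p$.

By \eqref{YP}, \eqref{tilde} and Lemma \ref{local},
\begin{equation}\label{final}
(\alpha+\beta)a_0=\vartheta g(0),\qquad(\alpha+\beta)b_0=-2g''(0)/\vartheta .
\end{equation}
From \eqref{lhop}, \eqref{Gj} and \eqref{csum} we obtain, modulo $p$,
\begin{align*}
\kappa g(0)&\equiv\cG^{(\eps)}(0)\equiv-32(\alpha+\beta)\bar\vartheta\,h^{(\eps)}_{p-3},\\
3^\eps\kappa g''(0)&\equiv\cG^{(2+\eps)}(0)\equiv-32(\alpha+\beta)\vartheta\,h^{(2+\eps)}_{p-3}.
\end{align*}
Since $\alpha+\beta\equiv6\pmod p$ and $\vartheta\bar\vartheta=1/12$, this proves \eqref{a0b0}.

If $\eps=0$, then $g=g_0$. By Lemma \ref{eis} and \eqref{values},
$$
g(0)=\Big(\sum_{d\mid6}c_d\rho_d^{-1}\Big)\lim_{r\to\infty}\frac{-B_{k_r}h_{k_r-2}}{2k_rh_{k_r}} .
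$$
As $pB_{k_r}\to p-1$ in $\Z_p$, formula \eqref{a0exact} follows from \eqref{csum} and \eqref{final}.\qed

\medskip
\noindent{\it Proof of Theorem \ref{th1}}. We have just seen that $ph_{p-1}^{(\eps)}$ is a unit. For $m\ge1$ we have $\lfloor(m+2)/(p-1)\rfloor\le m-1$, so
\begin{equation}\label{tail}
p^{m-1}a_m,\ p^{m-1}b_m\in\Z_p\qquad(m\ge1).
\end{equation}
Take $n=1$ in \eqref{exact}. Since $S(1)=1$, $T(1)=17$ and $A_1+A_0=6$, we get
\begin{equation}\label{n=1}
\begin{pmatrix}S(p)\\T(p)\end{pmatrix}\equiv M_p\begin{pmatrix}1\\17\end{pmatrix}+6p^3\begin{pmatrix}a_0\\b_0\end{pmatrix}\pmod{p^4}.
\end{equation}
The first row, together with \eqref{a0b0}, is the desired congruence.\qed

\section{Applications of Theorems \ref{th2} and \ref{th3}}

We begin with a congruence of Dwork type.

\begin{theorem}
Let $r\ge1$, and let $n$ be a positive multiple of $p^{r-1}$. Then modulo $p^{4r}$,
$$
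S(np)\equiv(np)^3(A_n+A_{n-1})a_0+\begin{cases}\lambda_pS(n)&\text{if }p\equiv1,3\pmod8,\\ -p^2\lambda_pT(n)/192&\text{if }p\equiv5,7\pmod 8.\end{cases}
$$
\end{theorem}

\begin{proof}
Combine \eqref{exact} with \eqref{tail}.
\end{proof}

\begin{remark}
Without the term containing $a_0$, the congruence holds modulo $p^{3r}$. This exponent is exact for $n=p^{r-1}$ whenever $h^{(\eps)}_{p-3}$ is a $p$-adic unit, as it is for $p=5,7,11$.
\end{remark}

Next we determine all polynomially weighted sums modulo $p^4$. For a polynomial $g$ put
$$
g^\sharp(k)=(k+1)^3g(k+1)-(2k+1)(17k^2+17k+5)g(k)+k^3g(k-1).
$$
The map $g\mapsto g^\sharp$ raises the degree by $3$ and multiplies the leading coefficient by $-32$. So every $f\in\Z_p[k]$ can be written uniquely as
$$
f=g^\sharp+r_0+r_1(2k+1)+r_2(64k^2+64k+17),\qquad g\in\Z_p[k],\quad r_i\in\Z_p .
$$

\begin{theorem}
With this notation,
$$
\sum_{k=0}^{p-1}f(k)A_k\equiv r_0S(p)+r_1p+r_2T(p)+p^3\big(g(0)-5g(-1)\big)\pmod{p^4}.
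$$
Here $S(p)$ is given by Theorem \ref{th1}, and modulo $p^4$,
$$
T(p)\equiv\begin{cases}
17p^2/\lambda_p-192p^2h''_{p-3}/h_{p-1}&\text{if }p\equiv1,3\pmod8,\vspace{1mm}\\
-192/\lambda_p-64p^2h'''_{p-3}/h'_{p-1}&\text{if }p\equiv5,7\pmod8.
\end{cases}
$$
\end{theorem}

\begin{proof}
By \eqref{rec} and telescoping,
$$
\sum_{k=0}^{p-1}g^\sharp(k)A_k=p^3\big(g(p)A_{p-1}-g(p-1)A_p\big),
$$
and $A_{p-1}\equiv1$, $A_p\equiv5\pmod p$. Z.-W. Sun \cite{Sun12} proved that $\sum_{k=0}^{p-1}(2k+1)A_k\equiv p\pmod{p^4}$. The value of $T(p)$ comes from \eqref{n=1} and \eqref{a0b0}.
\end{proof}

Finally, the coefficients $a_m$ can be eliminated by combining several lengths. For example, the cases $n=1,2$ of \eqref{exact} give
$$
S(2p)-104S(p)\equiv\begin{cases}-98\lambda_p\pmod{p^4}&\text{if }p\equiv1,3\pmod 8,\\ \frac{171}{32}p^2\lambda_p\pmod{p^4}&\text{if }p\equiv5,7\pmod8.\end{cases}
$$
The same can be done to any order.

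\begin{theorem}\label{allorders}
For every $e\ge3$ there are rational numbers $\gamma_1,\dots,\gamma_N$, independent of $p$, such that
$$
\sum_{n=1}^N\gamma_n\sum_{k=0}^{np-1}A_k\equiv\lambda_p\pmod{p^e}
$$
for all sufficiently large primes $p\equiv1,3\pmod8$.
\end{theorem}

\begin{proof}
Consider the sequences $n^{m+3}(A_n+(-1)^mA_{n-1})$ with $0\le m<e-3$. Along $n=11^r$ they tend to $0$ in $\Z_{11}$, whereas $S(11^r)\equiv\lambda_{11}^r\pmod{11}$ by \eqref{exact}. So $S$ is not in their $\Q$-span. Hence some functional $x\mapsto\sum_{n=1}^N\gamma_nx(n)$ with $\gamma_n\in\Q$ kills these sequences and takes the value $1$ on $S$.

Apply this functional to the first row of \eqref{exact}, for a prime $p>e$ at which all the $\gamma_n$ are integral. The terms with $m<e-3$ cancel. Those with $m\ge e-3$ have order at least $m+3-\lfloor(m+2)/(p-1)\rfloor\ge e$.
\end{proof}

\end{document}
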